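\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Res}{\mathfrak R}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tw}{\Rep^G_{\mathrm m}(\A)}
\newcommand{\act}[2]{{}^{#1}\!#2}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
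\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title[Twisted representations for compact groups]{Compact symmetry groups of conformal nets and measurably crossed balanced tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be any conformal net and let $G$ be a closed subgroup of the compact group $\Aut(\A)$. We show that the direct integrals over $G$ of twisted representations of $\A$ form a measurably $G$-crossed balanced $\mathrm W^*$-tensor category. Its purely atomic part is the category constructed by Mar\'in-Salvador for discrete groups. Its equivariantization is the balanced category $\Rep(\A^G)$, a statement previously known for finite $G$. As an application, we compute the fusion of any two non-degenerate irreducible representations of the Virasoro net with $c=1$.
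\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformal net $\A$ describes a chiral conformal field theory through von Neumann algebras $\A(I)$ attached to the intervals of the circle. Its representations form a braided $\mathrm W^*$-tensor category $\Rep(\A)$ \cite{FRS,GF,Gui}, which is controlled by a modular tensor category when $\A$ is rational \cite{KLM}. Beyond the rational case, irreducible representations can come in continuous families, and direct integrals cannot be avoided. Fixed points under infinite compact groups are a basic source of such nets. We make no assumption of rationality, strong additivity or finite index.

\subsection*{Twisted representations for compact groups}
Lift $\A$ to a net on the real line, so that $\A(I+1)=\A(I)$. A representation $\pi$ of the lifted net is \emph{$g$-twisted}, for $g\in\Aut(\A)$, if $\pi_{I+1}=\pi_I\circ g$. For a discrete group $\Gamma$ of automorphisms, M\"uger \cite{Mu} organized the twisted representations into a $\Gamma$-crossed braided tensor category. Mar\'in-Salvador \cite{MSa} proved that $e^{-2\pi iL_0}$ is a $\Gamma$-crossed balance on the category $\Rep^\Gamma(\A)$ of their countable direct sums.

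The group $\Aut(\A)$ is always compact, and these results disregard its topology, as noted in \cite[Rem.~2.5]{MSa}. For a closed subgroup $G\subset\Aut(\A)$, we consider instead the category $\Tw$ of all representations of the lifted net such that $\pi_{I+1}$ and $\pi_I$ agree on the fixed-point algebra $\A(I)^G$. Our first result consists of Theorems \ref{thm:grading} and \ref{thm:main}, Corollary \ref{cor:discrete} and Proposition \ref{prop:full}.

\begin{theorem*}
Let $\A$ be a conformal net and $G\subset\Aut(\A)$ a closed subgroup. Every object of $\Tw$ is, essentially uniquely, a direct integral $\int_G^\oplus X_g\,d\mu(g)$ of $g$-twisted representations, and every Borel probability measure $\mu$ occurs. The category $\Tw$ is canonically a measurably $G$-crossed balanced $\mathrm W^*$-tensor category, with balance $e^{-2\pi iL_0}$. For every subgroup $\Gamma\subset G$, the objects whose measure is concentrated on a countable subset of $\Gamma$ form the $\Gamma$-crossed balanced category $\Rep^\Gamma(\A)$.
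\end{theorem*}

``Measurably'' means that all the structure varies measurably in families and that fusion commutes with direct integrals, see Definition \ref{def:mcb}. Every faithful action of a discrete group has a compact closure, so the theorem contains the main theorem of \cite{MSa}. Our proof does not use that theorem. It also expresses the crossed balance in terms of localized endomorphisms (Remark \ref{rk:formula}), a description which was missing in \cite{MSa}.

\subsection*{Relation to the fixed-points net}
For finite $G$, the equivariantization of $\Rep^G(\A)$ is $\Rep(\A^G)$. This is due to M\"uger \cite{Mu} for rational nets, and to Mar\'in-Salvador \cite{MSb} for all nets and with balances included. The statement is false as soon as $G$ has an infinite conjugacy class (Remark \ref{rk:fails}). It becomes true for the larger category (Theorem \ref{thm:orbifold} and Corollary \ref{cor:irreps}).

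\begin{theorem*}
For every conformal net $\A$ and every closed subgroup $G\subset\Aut(\A)$, taking invariant vectors is an equivalence of balanced $\mathrm W^*$-tensor categories
\[
\Res:\big(\Tw\big)^G\xrightarrow{\ \cong\ }\Rep(\A^G).
\]
Every irreducible representation of $\A^G$ occurs in an irreducible $g$-twisted representation of $\A$, for some $g\in G$ which is unique up to conjugacy.
\end{theorem*}

The Virasoro net $\Vir_1$ with central charge $1$ is the fixed-points net of $SU(2)_1$ under $SO(3)$. Write $\V_p$ for its irreducible representation of lowest weight $p^2$, which is non-degenerate when $2p\notin\Z$. Products of a degenerate with a non-degenerate representation were studied in \cite{RT}. Theorem \ref{thm:vir} treats two non-degenerate ones.

\begin{theorem*}
For $p,q\in\R\setminus\frac12\Z$, we have
\[
\V_p\boxtimes\V_q\cong\int^\oplus_{S(p,q)}\V_r\,dr,\qquad
S(p,q):=\Big\{r>0\ \Big|\ \prod_{\pm,\pm}\sin\pi(r\pm p\pm q)<0\Big\}.
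\]
\end{theorem*}

The set $S(p,q)$ was found by Runkel and Watts \cite{RW} in a limit of minimal models. Gaberdiel and Suchanek \cite{GS} explained it, at a physical level of rigour, by viewing that limit as a continuous orbifold, and our proof follows their picture. An earlier example of irreducible representations fusing to a direct integral, coming from a $\Z/2$-orbifold, is in \cite{MSc}.

Several of our tools are classical. Multiplets of isometries come from \cite{DR}, and the disintegration of locally normal representations from \cite[App.~C]{KLM}. Building representations from cocycles of charge transporters goes back to Roberts \cite{Rob}; see \cite{FRS} for fusion and \cite{LR,CDR} for induction. The formula for the crossed braiding is M\"uger's, and Theorem \ref{thm:grading} is a compact-group version of his way of reading the degree from a monodromy. We do not consider the $\mathrm C^*$-algebraic notion of continuous tensor category of \cite{MSd}, nor the involutive structure of \cite[App.~A]{MSa}.

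\section{Preliminaries}

\subsection{Conformal nets}
Conformal nets $(H_0,\A,U,\Omega)$ and their automorphisms are as in \cite[Sec.~2.1]{MSa}. Hilbert spaces are separable, representations of von Neumann algebras are normal and unital, and we exclude the trivial net. An automorphism $g$ is implemented by a unitary $V_g$ fixing $\Omega$. We write $g(x)=V_gxV_g^*$ for all $x\in B(H_0)$.

Identify $S^1$ with $\R/\Z$, and let $\Jcal$ be the set of non-empty open intervals of $\R$ of length less than $1$. For $I\in\Jcal$, we denote by $\A(I)$ the algebra of the image of $I$ in $S^1$. For $I=(a,b)$, put
\[
I^-:=(b-1,a),\qquad I^+:=(b,a+1)=I^-+1.
\]
The maps $I\mapsto I^\pm$ are mutually inverse and reverse inclusions. We write $I\Subset J$ if $J$ contains the closure of $I$, and $I\vee K$ for the convex hull of $I\cup K$. If $K\Subset I^\pm$, then $I\vee K\in\Jcal$. If $I$ and $K$ have length less than $\frac12$, then $I\vee(K+n)\in\Jcal$ for some $n\in\Z$. Any two elements of $\Jcal$ are joined by a finite zigzag of inclusions.

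Let $\Diff_\A$ be the group of pairs $\phi=(f,U(\phi))$, where $f$ is a diffeomorphism of $\R$ commuting with translation by $1$, and $U(\phi)$ is a unitary on $H_0$ representing the induced diffeomorphism of $S^1$. The subgroup $\Diff_\A(I)$ consists of the pairs with $f$ supported in $I+\Z$. Let $r_t\in\Diff_\A$ be translation by $t$ together with $R(t):=e^{2\pi itL_0}$. Note that $R(1)=1$. We use the following known results.

\begin{enumerate}
\item[(N1)] Each $\A(I)$ is a type III factor with $\Omega$ cyclic and separating, and $\A(I)'=\A(I^\pm)$. If $I=\bigcup_\alpha I_\alpha$, then the $\A(I_\alpha)$ generate $\A(I)$ (additivity) \cite{GF,FJ}.
\item[(N2)] If $I\Subset J$, there is a type I factor between $\A(I)$ and $\A(J)$ \cite{MTW}.
\item[(N3)] The group $\Aut(\A)$ is compact and metrizable in the strong topology, by (N2) and \cite{DL}. Each $V_g$ commutes with each $U(\phi)$ \cite[Rem.~3.14]{MSa}.
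\item[(N4)] For a closed subgroup $G\subset\Aut(\A)$, the algebras $\B(I):=\A(I)^G$ act faithfully on $H_0^G$, where they form a conformal net $\A^G$. Moreover, $\B(I)'\cap\A(I)=\C$ \cite[Sec.~3]{Ca04}.
\item[(N5)] The group $\Diff_\A$ is the colimit of the topological groups $\Diff_\A(I)$ over the intervals of $S^1$. It is generated by those for which $I$ has length less than $\frac12$ \cite{Hen}, see also \cite[Thm.~2.2]{Gui}.
\end{enumerate}

From now on, $G$ is a closed subgroup of $\Aut(\A)$. By (N1) and (N3), we have $U(\phi)\in\B(I)$ for $\phi\in\Diff_\A(I)$.

Let $D$ be an irreducible unitary matrix representation of $G$. A \emph{$D$-multiplet} in $\A(I)$ is a tuple $(x_j)$ with $g(x_j)=\sum_i x_iD_{ij}(g)$. It is \emph{isometric} if $x_i^*x_j=\delta_{ij}$. Members of multiplets span the $G$-finite elements of $\A(I)$, which are $\sigma$-weakly dense. We recall the proof of a standard fact, cf.~\cite{DR}.

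\begin{lemma}\label{lem:multiplets}
Every $\A(I)$ contains an isometric $D$-multiplet, for every $D$.
\end{lemma}
\begin{proof}
By (N1), the irreducible representations occurring in $\A(I)$ are those occurring in $H_0$. They are closed under conjugation, by taking adjoints. They are closed under taking summands of tensor products, because multiplication is injective on the algebraic tensor product of two commuting factors $\A(I_1),\A(I_2)\subset\A(I)$. As $V$ is faithful, every $D$ occurs, by the Stone--Weierstrass and Peter--Weyl theorems.

We may assume that $D$ is non-trivial, of dimension $d$. Let $Q$ be the fixed-point algebra of $\A(I)\otimes M_{1+d}(\C)$ under $g\otimes\Ad(1\oplus D(g))$, and let $e,e'\in Q$ be the projections onto the two summands. By (N4), the centre of $Q$ lies in $\C e+\C e'$. Since $D$ occurs, $eQe'\neq0$, so $Q$ is a factor. It has type III because $eQe\cong\B(I)$. The entries of a partial isometry in $Q$ from $e'$ to $e$ form the required multiplet.
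\end{proof}

\subsection{Representations on the line and direct integrals}
An object $X$ of $\Rep(\A_\R)$ is a Hilbert space $H^X$ with representations $\pi_I=\pi^X_I$ of the algebras $\A(I)$, $I\in\Jcal$, compatible with inclusions in $\Jcal$. Morphisms are bounded intertwiners. We call $X$ \emph{$g$-twisted}, or \emph{homogeneous of degree $g$}, if $\pi_{I+1}=\pi_I\circ g$ for all $I$. This is the notion of \cite[Sec.~3.1]{MSa}. Precomposition by $h^{-1}$ gives an object $T_hX$, which has degree $hgh^{-1}$ if $X$ has degree $g$.

A \emph{localization} of $X$ in $K\in\Jcal$ is a unitary $u:H^X\to H_0$ such that $u\pi_{K^-}(x)u^*=x$ for all $x\in\A(K^-)$. It is then also a localization in every $L\supset K$. Since $\A(K^-)$ is a type III factor, every non-zero $X$ has localizations in every $K$.

\begin{lemma}\label{lem:local}
The range of $\pi_L$ commutes with those of $\pi_{L^\pm}$. If $u,u'$ are localizations of $X,Y$ in $L$, then $u\pi^X_L(\A(L))u^*\subset\A(L)$, and $u'au^*\in\A(L)$ for every morphism $a:X\to Y$.
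\end{lemma}
\begin{proof}
For $N\Subset L^\pm$, both $\pi_L$ and $\pi_N$ are restrictions of $\pi_{L\vee N}$, so their ranges commute. Additivity gives the first claim. The others follow from $\A(L^-)'=\A(L)$.
\end{proof}

All measure spaces below are standard probability spaces, and null sets are ignored. A field $(X_s)$ in $\Rep(\A_\R)$ on a measurable field of Hilbert spaces is \emph{measurable} if $s\mapsto\pi_I^{X_s}(x)$ is measurable for all $I$ and $x$. It then has a direct integral in $\Rep(\A_\R)$.

\begin{lemma}\label{lem:integrals}
\begin{enumerate}
\item[(i)] A measurable field of non-zero objects has a measurable field of localizations in any given $K$. Consequently, $s\mapsto\pi_I^{X_s}(x_s)$ is measurable whenever $s\mapsto x_s\in\A(I)$ is.
\item[(ii)] If $H^X=\int^\oplus H_s$ and the diagonal operators lie in $\End(X)$, then $X=\int^\oplus X_s$ for a measurable field of objects $X_s$ on the spaces $H_s$.
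\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $J\Supset K^-$ and a type I factor between $\A(K^-)$ and $\A(J)$, with matrix units $e_{ij}$. Each $\pi_J^{X_s}$ is equivalent to the vacuum representation of $\A(J)$. Hence the range of $\pi_J^{X_s}(e_{11})$ has the same dimension as $e_{11}H_0$, and there is a measurable field of unitaries $w_s$ from the former to the latter. Take $u_s=\sum_i e_{i1}w_s\pi_J^{X_s}(e_{1i})$. For $K=I^+$, we get $\pi_I^{X_s}(x_s)=u_s^*x_su_s$.

(ii) For each $I$ with rational endpoints, choose $J\Supset I$ and a type I factor $F$ between $\A(I)$ and $\A(J)$. The images under $\pi_J$ of matrix units of $F$ are decomposable. For almost all $s$, their components are matrix units whose diagonal entries sum to $1$, so they define a normal representation of $F$ on $H_s$. These representations form a measurable field with integral $\pi_J|_F$. Let $\pi_{s,I}$ be their restrictions to $\A(I)$.

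For rational $I\subset I'$, the fields $\pi_{s,I}$ and $\pi_{s,I'}|_{\A(I)}$ have the same integral. Outside a null set, they agree on a countable generating set, hence on $\A(I)$. Discard these countably many null sets. Every interval lies in a rational one, and non-empty intersections of two rational intervals are rational, so the $\pi_{s,I}$ extend uniquely to all of $\Jcal$.
\end{proof}

By choosing countably many unitary generators for each rational interval, we can view $\Rep(\A_\R)$ as a full subcategory of the unitary representations of a countable free group. Thus reduction theory for separable $\mathrm C^*$-algebras \cite[Sec.~IV.8]{Tak} applies. Intertwiners commuting with the diagonal operators are integrals of intertwiners. Almost everywhere equivalent fields have equivalent integrals. Disintegration over a maximal abelian subalgebra of $\End(X)$ has irreducible fibres almost everywhere.

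\subsection{Measurably $G$-crossed balanced categories}
We give the definition for strict models. For an object $\rho$ on the Hilbert space $H_0$, write $\rho_I$ for $\pi_I^\rho$, and set
\[
\act g\rho_I(x):=V_g\,\rho_I(g^{-1}x)\,V_g^*.
\]
Thus $V_g$ is an isomorphism $T_g\rho\to\act g\rho$. On morphisms, $g$ acts by $a\mapsto g(a)$.

Let $\Ccal$ be a $G$-stable full subcategory of $\Rep(\A_\R)$ whose objects live on $H_0$, and let $\Ccal_g$ consist of its $g$-twisted objects. Fields in $\Ccal$ live on the constant field $H_0$. An \emph{integral} of a measurable field $(\rho_s)_{s\in S}$ is an object $\rho\in\Ccal$ with a unitary morphism $u:\int^\oplus\rho_s\to\rho$. Then $g(u):=V_gu(V_g^*\otimes1)$ makes $\act g\rho$ an integral of $(\act g\rho_s)$. Given integrals $u$ and $\tilde u$, a bounded measurable field of morphisms $a_s:\rho_s\to\tilde\rho_s$ has the integral $\tilde u(\int^\oplus a_s)u^*$.

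\begin{definition}\label{def:mcb}
A \emph{measurably $G$-crossed balanced} structure on $\Ccal$ consists of
\begin{itemize}
\item a strict $\mathrm W^*$-tensor structure for which $G$ acts by strict tensor functors;
\item natural unitaries $c_{\rho,\sigma}:\rho\otimes\sigma\to\act g\sigma\otimes\rho$ and $\theta_\rho:\rho\to\act g\rho$, for $\rho\in\Ccal_g$ and $\sigma\in\Ccal$;
\item for all integrals $(\rho,u)$ of $(\rho_s)_{s\in S}$ and $(\sigma,u')$ of $(\sigma_t)_{t\in S'}$, a unitary operator $u\otimes u':H_0\otimes L^2(S\times S')\to H_0$.
\end{itemize}
These are subject to the following conditions.
\begin{enumerate}
\item[(M1)] Every measurable field has an integral. Every object is an integral of a field $(\rho_g)_{g\in G}$ with $\rho_g\in\Ccal_g$, and morphisms intertwine the resulting diagonal actions of $C(G)$.
\item[(M2)] The tensor product, the action, $c$ and $\theta$ take measurable fields of objects, morphisms and group elements to measurable fields.
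\item[(M3)] The pair $(\rho\otimes\sigma,u\otimes u')$ is an integral of $(\rho_s\otimes\sigma_t)$. If $a,b$ are the integrals of fields of morphisms $(a_s),(b_t)$, then $a\otimes b$ is the integral of $(a_s\otimes b_t)$. The operation $(u,u')\mapsto u\otimes u'$ is associative, unital and $G$-equivariant.
\item[(M4)] We have $\Ccal_g\otimes\Ccal_h\subset\Ccal_{gh}$. For $\rho\in\Ccal_g$, $\rho'\in\Ccal_h$, $\sigma,\sigma'\in\Ccal$ and $k\in G$,
\begin{gather}
k(c_{\rho,\sigma})=c_{\act k\rho,\act k\sigma},\qquad k(\theta_\rho)=\theta_{\act k\rho},\label{eq:equiv}\\
c_{\rho,\sigma\otimes\sigma'}=(1\otimes c_{\rho,\sigma'})(c_{\rho,\sigma}\otimes1),\qquad
c_{\rho\otimes\rho',\sigma}=(c_{\rho,\act h\sigma}\otimes1)(1\otimes c_{\rho',\sigma}),\label{eq:hex}\\
\theta_{\rho\otimes\rho'}=(\theta_{\act{ghg^{-1}}\rho}\otimes\theta_{\act g\rho'})\,c_{\act g\rho',\rho}\,c_{\rho,\rho'}.\label{eq:bal}
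\end{gather}
\end{enumerate}
We use the same name for any full subcategory of $\Rep(\A_\R)$ that contains $\Ccal$ and whose non-zero objects are all isomorphic to objects of $\Ccal$.
\end{definition}

Condition (M4) is the strict form of \cite[Defs.~2.9 and 2.10]{MSa}. Conditions (M1)--(M3) replace the direct sum grading. For arbitrary objects, they provide unitaries $\rho\otimes\sigma\to\int^\oplus\act g\sigma\otimes\rho_g$ and $\rho\to\int^\oplus\act g\rho_g$.

\section{The measurably crossed balanced category of twisted representations}

\subsection{The grading}

\begin{definition}
The category $\Tw$ is the full subcategory of $\Rep(\A_\R)$ on the objects satisfying $\pi_{I+1}(b)=\pi_I(b)$ for all $I\in\Jcal$ and $b\in\B(I)$.
\end{definition}

It contains the $g$-twisted representations for $g\in G$, and it is closed under subobjects, direct integrals and the functors $T_g$. Each of its objects restricts to a representation of $\A^G$. For trivial $G$, it is $\Rep(\A)$.

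\begin{theorem}\label{thm:grading}
For $X\in\Tw$, there is a unique unital $*$-homomorphism $m=m_X:C(G)\to\End(X)$ such that
\begin{equation}\label{eq:monodromy}
\pi_{I+1}(x_j)=\sum_i\pi_I(x_i)\,m(D_{ij})
\end{equation}
for all $I$, all $D$ and all $D$-multiplets $(x_j)$ in $\A(I)$. Every morphism $X\to Y$ intertwines $m_X$ and $m_Y$. If $X\neq0$, then $X\cong\int_G^\oplus X_g\,d\mu(g)$ with $X_g$ non-zero and $g$-twisted. The class of $\mu$, and the isomorphism class of almost every $X_g$, are determined by $X$.
\end{theorem}
\begin{proof}
Fix one $D$ in each equivalence class. The coefficients $D_{ij}$ form a basis of the algebra $\mathcal O(G)$ of representative functions. For an isometric $D$-multiplet $\psi$ in $\A(I)$, Equation \eqref{eq:monodromy} forces
\begin{equation}\label{eq:m}
m(D_{ij})=\pi_I(\psi_i)^*\,\pi_{I+1}(\psi_j).
\end{equation}
Take this as a definition. If $(x_j)$ is any $D$-multiplet in $\A(I)$, then $b=\sum_ix_i\psi_i^*$ lies in $\B(I)$ and $x_j=b\psi_j$. Hence $\pi_{I+1}(x_j)=\pi_I(b)\pi_{I+1}(\psi_j)$, which is \eqref{eq:monodromy}. Applying this to a second isometric multiplet shows that \eqref{eq:m} does not depend on $\psi$. It is therefore unchanged when $I$ is enlarged, and so it does not depend on $I$ either.

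Given $K\in\Jcal$, compute \eqref{eq:m} with $I=K^-$ and $I+1=K^+$. By Lemma \ref{lem:local}, $m(D_{ij})$ commutes with the range of $\pi_K$. Thus $m(D_{ij})\in\End(X)$. Formula \eqref{eq:m} also shows that morphisms intertwine these operators, so they are central in $\End(X)$.

Extend $m$ linearly to $\mathcal O(G)$; clearly $m(1)=1$. By linearity, \eqref{eq:monodromy} gives $\pi_{I+1}(x)=\sum_k\pi_I(y_k)m(f_k)$ whenever $x$ is $G$-finite and $g(x)=\sum_kf_k(g)y_k$ with $f_k\in\mathcal O(G)$. Apply this to $\psi_j\psi'_l$ and to $\psi_j^*$, where $\psi'$ is an isometric $D'$-multiplet. Comparing with products and adjoints of \eqref{eq:monodromy}, we obtain
\begin{align*}
\sum_{i,k}\pi_I(\psi_i\psi'_k)\big[m(D_{ij}D'_{kl})-m(D_{ij})m(D'_{kl})\big]&=0,\\
\sum_i\big[m(\overline{D_{ij}})-m(D_{ij})^*\big]\pi_I(\psi_i^*)&=0.
\end{align*}
The isometries have orthogonal ranges, so each bracket vanishes. Hence $m$ is a $*$-homomorphism into a commutative $\mathrm C^*$-algebra. By Tannaka--Krein duality, every $*$-character of $\mathcal O(G)$ is evaluation at a point of $G$. Therefore $\|m(f)\|\leq\|f\|_\infty$, and $m$ extends to $C(G)$.

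The spectral theorem gives $H^X=\int_G^\oplus H_g\,d\mu(g)$, with $H_g\neq0$ and with $m(f)$ acting on $H_g$ by $f(g)$. By Lemma \ref{lem:integrals}, $X=\int^\oplus X_g$. Disintegrate \eqref{eq:monodromy} for rational $I$ and for countably many multiplets generating $\A(I)$. This shows that almost every $X_g$ is $g$-twisted. Conversely, for any decomposition into $g$-twisted representations, \eqref{eq:m} shows that the diagonal action of $C(G)$ is $m$. This gives uniqueness.
\end{proof}

In particular, $X$ is $g$-twisted exactly when $m_X$ is evaluation at $g$, and irreducible objects are homogeneous.

\subsection{Conformal structures}
Let $X\in\Tw$. The homomorphisms $\phi\mapsto\pi_I(U(\phi))$ on $\Diff_\A(I)$ only depend on the image of $I$ in $S^1$, because $U(\phi)\in\B(I)$. By (N5), they extend to a unique unitary representation $U^X$ of $\Diff_\A$, as in \cite[Thm.~3.15]{MSa}. Morphisms intertwine these representations, and $U^{T_gX}=U^X$. Put $R^X(t):=U^X(r_t)$. This is the operator $e^{2\pi itL_0}$ on $X$.

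For $\phi=(f,U(\phi))$ and $x\in\A(I)$, we have
\begin{equation}\label{eq:cov}
U^X(\phi)\,\pi_I(x)\,U^X(\phi)^*=\pi_{fI}\big(U(\phi)xU(\phi)^*\big).
\end{equation}
Indeed, by (N5) and additivity, we may assume that $\phi\in\Diff_\A(N)$ and that $N$ and $I$ have length less than $\frac12$. After an integer translation of $N$, we have $I\vee N\in\Jcal$, and \eqref{eq:cov} is the multiplicativity of $\pi_{I\vee N}$. In particular,
\begin{equation}\label{eq:turn}
R^X(-1)\,\pi_I(x)=\pi_{I-1}(x)\,R^X(-1).
\end{equation}

Fix, for the rest of the paper, an interval $I_0\Subset(\frac12,1)$.

\begin{lemma}\label{lem:determine}
Let $X,Y\in\Tw$. A bounded operator that intertwines $\pi_J^X$ and $\pi^Y_J$ for all $J\supset I_0$ is a morphism.
\end{lemma}
\begin{proof}
Every interval of length less than $\frac12$ has an integer translate inside some $J\supset I_0$. By periodicity and additivity, the operator intertwines the actions of all the $\B(I)$. Hence it intertwines $R^X$ and $R^Y$. Every interval lies in some $J+t$ with $J\supset I_0$, so \eqref{eq:cov} finishes the proof.
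\end{proof}

\subsection{Fusion}
Let $\Loc\subset\Tw$ be the full subcategory of objects $\rho$ on $H_0$ for which $1$ is a localization in $I_0$. It is $G$-stable and contains every non-zero object up to isomorphism. By Lemma \ref{lem:local}, its morphisms lie in $\A(I_0)$, and $\rho_J$ is an endomorphism of $\A(J)$ for $J\supset I_0$. A localization of $\rho\in\Loc$ in $K$ lies in $\A(L)$ whenever $K\cup I_0\subset L\in\Jcal$. We abbreviate $\rho_{I_0}(a)$ to $\rho(a)$.

A \emph{cocycle} is a family of unitaries $\omega(L,K)\in\A(L)$, for $K\subset L$ in $\Jcal$, such that $\omega(M,L)\omega(L,K)=\omega(M,K)$.

\begin{lemma}\label{lem:cocycle}
Let $\omega$ be a cocycle and $X\in\Rep(\A_\R)$. There are unique unitaries $z_K$ on $H^X$ with $z_{I_0}=1$ and $z_Lz_K^*=\pi_L(\omega(L,K))$ for $K\subset L$. The formula $\tau_{K^-}:=\Ad z_K^*\circ\pi_{K^-}$ defines an object $\tau$ of $\Rep(\A_\R)$.
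\end{lemma}
\begin{proof}
If $K$ and $L$ meet, the unitary $\pi_L(\omega(L,N))\pi_K(\omega(K,N))^*$ does not depend on $N\subset K\cap L$. These constant transition functions define a principal bundle over $\R$ with discrete structure group. It has a continuous section, since $\R$ is simply connected. In the chart $K$, the section is a constant $z_K$, and we normalize it by $z_{I_0}=1$. Uniqueness follows by joining $K$ to $I_0$ by a zigzag. For $K\subset L$, the unitary $z_Lz_K^*$ commutes with the range of $\pi_{L^-}$, so $\tau_{K^-}$ extends $\tau_{L^-}$.
\end{proof}

\begin{proposition}\label{prop:fusion}
For $\rho,\sigma\in\Loc$, there is a unique $\rho\otimes\sigma\in\Loc$ such that $(\rho\otimes\sigma)_J=\rho_J\circ\sigma_J$ for all $J\supset I_0$. Moreover:
\begin{enumerate}
\item[(i)] if $\rho,\sigma$ have degrees $g,h$, then $\rho\otimes\sigma$ has degree $gh$;
\item[(ii)] if $v,v'$ localize $\rho,\sigma$ in $K$ and $K\cup I_0\subset L\in\Jcal$, then $v\rho_L(v')$ localizes $\rho\otimes\sigma$ in $K$;
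\item[(iii)] if $(\rho_s)$ and $(\sigma_s)$ are measurable fields, then so is $(\rho_s\otimes\sigma_s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{lem:determine} for the identity operator. Choose a localization $u_K$ of $\sigma$ in each $K$, with $u_{I_0}=1$. Lemma \ref{lem:cocycle}, applied to $\rho$ and $\omega(L,K)=u_Lu_K^*$, gives $z_K$ and $\tau$. Note that $z_Kz_P^*=\rho_J(u_Ku_P^*)$ whenever $K,P\subset J$. We claim that
\begin{equation}\label{eq:tau}
z_K\tau_J(x)z_K^*=\rho_J\big(u_K\sigma_J(x)u_K^*\big)\qquad\text{for }K\subset J,\ x\in\A(J).
\end{equation}
The right-hand side is defined by Lemma \ref{lem:local}. By additivity, we may assume that $x\in\A(N)$ with $N\Subset J$. Choose $P\subset J$ to the right of $N$, so that $N\subset P^-$. Then $\tau_N(x)=z_P^*\rho_N(x)z_P$ and $\sigma_N(x)=u_P^*xu_P$. Both sides of \eqref{eq:tau} thus equal $\rho_J(u_Ku_P^*xu_Pu_K^*)$.

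Taking $K=I_0$ gives $\tau_J=\rho_J\sigma_J$ for $J\supset I_0$. By construction, $\tau_{I_0^-}$ is the identity. To check periodicity on $\B(N)$, choose $K\Subset N^-$ and put $J=K\vee N$. Then $N-1\subset K^-$. For $b\in\B(N)$, we have $u_K\sigma_N(b)u_K^*=u_K\sigma_{N-1}(b)u_K^*=b$. By \eqref{eq:tau},
\[
\tau_N(b)=z_K^*\rho_N(b)z_K=z_K^*\rho_{N-1}(b)z_K=\tau_{N-1}(b).
\]
Hence $\tau\in\Loc$. In the situation of (i), the same computation gives $\tau_N(x)=\tau_{N-1}(gh(x))$ for all $x\in\A(N)$.

For (ii), we have $\rho_L(v')=\rho_K(v'u_K^*)z_K$, and the first factor commutes with the range of $\rho_{K^-}$. Therefore $\Ad\rho_L(v')\circ\tau_{K^-}=\rho_{K^-}$, as needed. For (iii), choose each $u_K$ measurably in $s$. Along a fixed zigzag from $I_0$ to $K$, the unitary $z_K$ is a finite product of fields that are measurable by Lemma \ref{lem:integrals}.
\end{proof}

For morphisms $a:\rho\to\tilde\rho$ and $b:\sigma\to\tilde\sigma$, put $a\otimes b:=a\rho(b)=\tilde\rho(b)a$. By Lemma \ref{lem:determine}, both the intertwining property and equalities of objects can be checked on the endomorphisms $\rho_J$ for $J\supset I_0$. It follows that $\Loc$ is a strict $\mathrm W^*$-tensor category, with the vacuum as unit, on which $G$ acts by strict tensor functors.

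Let now $(\rho,u)$ and $(\sigma,u')$ be integrals of fields $(\rho_s)_{s\in S}$ and $(\sigma_t)_{t\in S'}$ in $\Loc$. The operator $u':H_0\otimes L^2(S')\to H_0$ intertwines the actions of $\A(I_0^-)$. Its matrix entries in a basis of $L^2(S')$ therefore lie in $\A(I_0)$, and we can apply $\rho$ to them entrywise. We define
\[
u\otimes u':=\rho(u')\circ\hat u,
\]
where $\hat u$ is the amplification of $u$ by the identity of $L^2(S')$.

\begin{proposition}\label{prop:fubini}
The operators $u\otimes u'$ satisfy (M3).
\end{proposition}
\begin{proof}
For $J\supset I_0$, the endomorphism $\rho_J$ is conjugation by a unitary on $H_0$. Hence $\rho(u')$ is unitary. For the same reason, applying $\rho_J$ entrywise sends $\int^\oplus x_t$ to $\int^\oplus\rho_J(x_t)$, for every bounded measurable field $x_t\in\A(J)$. Since $u$ is a morphism, we obtain
\begin{equation}\label{eq:fub}
\hat u\iint^\oplus\rho_{s,J}(x_t)=\rho_J\Big(\int^\oplus x_t\Big)\hat u.
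\end{equation}
Take $x_t=\sigma_{t,J}(x)$ and multiply on the left by $\rho(u')$. The right-hand side becomes $\rho_J(\sigma_J(x)u')\hat u=\rho_J\sigma_J(x)(u\otimes u')$. By Lemma \ref{lem:determine}, $u\otimes u'$ is a morphism.

For fields of morphisms $a_s:\rho_s\to\tilde\rho_s$ and $b_t:\sigma_t\to\tilde\sigma_t$ with integrals $a$ and $b$, Equation \eqref{eq:fub} gives
\[
(\tilde u\otimes\tilde u')\iint^\oplus a_s\rho_s(b_t)=a\,\rho(\tilde u')\,\rho\Big(\int^\oplus b_t\Big)\hat u=a\rho(b)\,(u\otimes u').
\]
Both bracketings of $u\otimes u'\otimes u''$ equal $\rho\sigma(u'')\rho(u')u$, with the appropriate amplifications. Unitality and equivariance are immediate from the definition.
\end{proof}

\subsection{The crossed balanced $\mathrm W^*$-structure}
Let $\rho\in\Loc_g$ and $\sigma\in\Loc$. Choose a localization $v$ of $\sigma$ in some $K\Subset I_0^+$, and $L\in\Jcal$ containing $I_0\cup K$. Define
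\begin{equation}\label{eq:def}
c_{\rho,\sigma}:=g(v)^*\rho_L(v),\qquad\theta_\rho:=V_gR^\rho(-1).
\end{equation}
Two choices of $v$ differ by left multiplication by a unitary in $\A(K')$, for some $K'\Subset I_0^+$. Since $\rho_{K'}=g$, the operator $c_{\rho,\sigma}$ does not depend on the choices.

\begin{proposition}\label{prop:braid}
The operators \eqref{eq:def} are natural unitary morphisms $\rho\otimes\sigma\to\act g\sigma\otimes\rho$ and $\rho\to\act g\rho$, and they satisfy \eqref{eq:equiv} and \eqref{eq:hex}.
\end{proposition}
\begin{proof}
The claims on $\theta$ follow from \eqref{eq:turn}, the naturality of $U^X$, and $U^{T_kX}=U^X$.

Given $J\supset I_0$, choose $K\Subset J^+$ and $L=J\vee K$. As $J\subset K^-$, we have $\sigma_J=\Ad v^*$ and $\act g\sigma_J=\Ad g(v)^*$. For $x\in\A(J)$, it follows that
\[
c_{\rho,\sigma}\,\rho_J\sigma_J(x)=g(v)^*\rho_J(x)\rho_L(v)=\act g\sigma_J(\rho_J(x))\,c_{\rho,\sigma}.
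\]
So $c_{\rho,\sigma}$ is a morphism, by Lemma \ref{lem:determine}.

For $a:\rho\to\tilde\rho$ in $\Loc_g$, we have $c_{\tilde\rho,\sigma}a=g(v)^*a\rho_L(v)=\act g\sigma(a)c_{\rho,\sigma}$. Let $b:\sigma\to\sigma'$, and let $v'$ localize $\sigma'$ in $K$. Then $v'bv^*\in\A(K)$, so $\rho_L(v'bv^*)=g(v'bv^*)$. This rearranges to $c_{\rho,\sigma'}\rho(b)=g(b)c_{\rho,\sigma}$, and naturality is proved.

Equation \eqref{eq:equiv} holds because $k(v)$ localizes $\act k\sigma$ in $K$. By Proposition \ref{prop:fusion}(ii),
\begin{align*}
c_{\rho,\sigma\otimes\sigma'}&=\act g\sigma_L(g(v'))^*\,c_{\rho,\sigma}\,\rho_L\sigma_L(v')=\act g\sigma(c_{\rho,\sigma'})\,c_{\rho,\sigma}.
\end{align*}
Finally, for $\rho'\in\Loc_h$,
\[
c_{\rho\otimes\rho',\sigma}=gh(v)^*\rho_L(h(v))\,\rho_L\big(h(v)^*\rho'_L(v)\big)=c_{\rho,\act h\sigma}\,\rho(c_{\rho',\sigma}).\qedhere
\]
\end{proof}

The balance equation requires two further formulas.

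\begin{lemma}\label{lem:left}
Let $\sigma\in\Loc_h$ and $\rho\in\Loc$. If $w$ localizes $\sigma$ in $K\Subset I_0^-$ and $L=K\vee I_0$, then $c_{\sigma,\rho}=\act h\rho_L(w^*)\,w$.
\end{lemma}
\begin{proof}
Let $v$ localize $\rho$ in some $K'\Subset L^+$, and put $N=I_0\vee K'$. Then $N\subset K^+$, so $w\sigma_N(v)w^*=h(v)$. Thus $c_{\sigma,\rho}=h(v)^*w^*h(v)w$. Since $L\subset(K')^-$, we have $\act h\rho_L=\Ad h(v)^*$.
\end{proof}

\begin{lemma}\label{lem:rot}
Let $\rho,\sigma\in\Loc$ and $|t|\leq\frac12$, and let $L\in\Jcal$ satisfy $L\Supset I_0\vee(I_0+t)$. Then $w_t:=R(t)R^\sigma(t)^*$ localizes $\sigma$ in $I_0+t$, and $R^{\rho\otimes\sigma}(t)=\rho_L(w_t^*)R^\rho(t)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:cov}. Choose $\phi\in\Diff_\A(L)$ whose diffeomorphism is translation by $t$ near the closure of $I_0$. Then $\phi^{-1}r_t\in\Diff_\A(I_0^-)$. Put $a=U(\phi)$ and $b=U(\phi^{-1}r_t)$, so that $R(t)=ab$. For every $\tau\in\Loc$, we have
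\begin{equation}\label{eq:ab}
R^\tau(t)=\tau_L(a)\,b.
\end{equation}
Hence $w_t^*=\sigma_L(a)a^*$, and $\rho_L(w_t^*)R^\rho(t)=\rho_L\sigma_L(a)\,b=R^{\rho\otimes\sigma}(t)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a conformal net and $G\subset\Aut(\A)$ a closed subgroup. With the structure above, $\Loc$, and hence $\Tw$, is a measurably $G$-crossed balanced $\mathrm W^*$-tensor category.
\end{theorem}
\begin{proof}
Condition (M1) follows from Theorem \ref{thm:grading} and Lemma \ref{lem:integrals}(i). Condition (M3) is Proposition \ref{prop:fubini}.

For (M2), the tensor product of objects is covered by Proposition \ref{prop:fusion}(iii). The degree of a measurable field of homogeneous objects is measurable, by \eqref{eq:m}. The action, the tensor product of morphisms and $c$ are then measurable by Lemma \ref{lem:integrals}(i), and $\theta$ is measurable by \eqref{eq:ab}.

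Of (M4), only \eqref{eq:bal} remains. Let $\rho\in\Loc_g$ and $\sigma\in\Loc_h$. Apply Lemma \ref{lem:rot} with $t=\pm\frac12$, and call the resulting data $w_\pm$ and $L_\pm$. Then $w_\pm$ localizes $\sigma$ in $I_0\pm\frac12\Subset I_0^\pm$, and
\[
R^{\rho\otimes\sigma}(-1)=R^{\rho\otimes\sigma}(-\tfrac12)\,R^{\rho\otimes\sigma}(\tfrac12)^*=\rho_{L_-}(w_-^*)\,R^\rho(-1)\,\rho_{L_+}(w_+).
\]
Lemma \ref{lem:left} gives $\rho_{L_-}(w_-^*)=c_{\sigma,\act{h^{-1}}\rho}\,w_-^*$. Since $\act g\rho$ has degree $g$, we also have
\[
R^\rho(-1)\rho_{L_+}(w_+)=V_g^*\;\act g\rho_{L_+}(w_+)\,\theta_\rho=w_+V_g^*\,c_{\act g\rho,\sigma}\,\theta_\rho.
\]
Moreover $w_-^*w_+=R^\sigma(-1)=V_h^*\theta_\sigma$, because $R(1)=1$. Combining these identities and using \eqref{eq:equiv},
\[
\theta_{\rho\otimes\sigma}=V_gV_h\,c_{\sigma,\act{h^{-1}}\rho}\,V_h^*\theta_\sigma V_g^*\,c_{\act g\rho,\sigma}\,\theta_\rho
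=c_{\act{gh}\sigma,\act g\rho}\,(\theta_{\act g\sigma}\otimes1)\,c_{\act g\rho,\sigma}\,(\theta_\rho\otimes1).
\]
By naturality of $c$, the right-hand side equals
\[
c_{\act{gh}\sigma,\act g\rho}\,(\theta_{\act g\sigma}\otimes\theta_\rho)\,c_{\rho,\sigma}
=(\theta_{\act{ghg^{-1}}\rho}\otimes\theta_{\act g\sigma})\,c_{\act g\sigma,\rho}\,c_{\rho,\sigma},
\]
where we use that $\act g\sigma$ has degree $ghg^{-1}$.
\end{proof}

Enlarging $I_0$ gives an inclusion of categories $\Loc$ that preserves all the structure strictly. In this sense, the structure on $\Tw$ is canonical.

\begin{corollary}\label{cor:discrete}
Let $\Gamma\subset G$ be any subgroup. The objects of $\Tw$ whose measure is concentrated on a countable subset of $\Gamma$ form the $\Gamma$-crossed balanced $\mathrm W^*$-tensor category $\Rep^\Gamma(\A)$ of \cite{MSa}.
\end{corollary}
\begin{proof}
These objects are the countable direct sums of $g$-twisted representations with $g\in\Gamma$. Restricting $\rho\in\Loc_g$ to the intervals $J\Subset(0,1)$ gives a $g$-localized endomorphism in the sense of \cite{Mu}. Our tensor product, action and braiding become M\"uger's. These are identified in \cite[Sec.~4]{MSa} with the ones defined by Connes fusion, using $V_g:T_g\rho\to\act g\rho$. Under this identification, $\theta_\rho$ is $e^{-2\pi iL_0}$.
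\end{proof}

\begin{remark}\label{rk:formula}
For $t=-\frac12$, we can take $L\Subset(0,1)$ in \eqref{eq:ab}. We get $\theta_\rho=V_g\,(\rho_L(a)\,b)^2$, where $a$ and $b$ are fixed unitaries in the Virasoro subnet. This formula only involves the localized endomorphism defined by $\rho$.
\end{remark}

We finish the section by showing that the grading is as large as possible. In particular, $\Tw$ is strictly larger than $\Rep^G(\A)$ whenever $G$ is infinite.

\begin{proposition}\label{prop:full}
Every Borel probability measure on $G$ occurs in Theorem \ref{thm:grading}.
\end{proposition}
\begin{proof}
We use the permutation soliton of Longo and Xu \cite{LX}. For $I\in\Jcal$, let $\Phi_I:\A(I)\to\A(I/2)$ be implemented by any element of $\Diff_\A$ whose diffeomorphism is $t\mapsto t/2$ on $I$. These maps are compatible with inclusions, and $\Phi_{I+2}=\Phi_I$. The intervals $I/2$ and $(I+1)/2$ have disjoint closures in $S^1$. By (N2), $x\otimes y\mapsto\Phi_I(x)\Phi_{I+1}(y)$ extends to a normal representation of $\A(I)\mathbin{\overline\otimes}\A(I)$. We obtain a representation of $\A\otimes\A$ twisted by the flip $\varsigma$.

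Let $\lambda$ be a localized copy of it, and apply Theorem \ref{thm:main} to $\A\otimes\A$ and its full automorphism group. The field $g\mapsto\act{(g,e)}\lambda\otimes\lambda$ is measurable, of degree $(g,e)\varsigma(g^{-1},e)\varsigma=(g,g^{-1})$. Its restriction to $\A\otimes1$ is a measurable field of non-zero $g$-twisted representations of $\A$. Integrate it against the given measure.
\end{proof}

\section{Relation to the representations of the fixed-points net}

An object of the \emph{equivariantization} $(\Tw)^G$ is an object $X\in\Tw$ together with a strongly continuous unitary representation $W$ of $G$ on $H^X$, such that $W_g\pi_I(x)W_g^*=\pi_I(gx)$. Equivalently, each $W_g$ is a morphism $T_gX\to X$. Morphisms are required to intertwine $W$. The invariant vectors form a representation $\Res(X,W)$ of $\A^G$, and $\Res$ is a $\mathrm W^*$-functor.

\begin{lemma}\label{lem:covariant}
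Let $(H,\pi,W)$ and $(H',\pi',W')$ be covariant representations of the single algebra $\A(I)$.
\begin{enumerate}
\item[(i)] The $G$-finite vectors of $H$ are spanned by the vectors $\pi(x)\eta$, with $\eta\in H^G$ and $x$ a member of a multiplet.
\item[(ii)] Every $\B(I)$-linear unitary $H^G\to H'^G$ extends to a unitary that intertwines $(\pi,W)$ and $(\pi',W')$.
\end{enumerate}
Hence every non-zero object of $(\Tw)^G$ has, in every $K$, an \emph{equivariant} localization $u$, meaning that $uW_g=V_gu$.
\end{lemma}
\begin{proof}
Suppose that $W_g\xi_j=\sum_k\xi_k\overline{D_{kj}(g)}$, and let $\psi$ be an isometric $D$-multiplet. Then $\eta=\sum_j\pi(\psi_j)\xi_j$ is invariant and $\xi_j=\pi(\psi_j^*)\eta$. This proves (i).

Let $E:\A(I)\to\B(I)$ be the average over $G$. For invariant $\eta,\eta'$, we have $\langle\pi(x)\eta,\pi(y)\eta'\rangle=\langle\pi(E(y^*x))\eta,\eta'\rangle$. So a $\B(I)$-linear unitary $u$ extends by $\pi(x)\eta\mapsto\pi'(x)u\eta$, and the extension is unitary by (i). For the last claim, the invariant subspace is non-zero by (i), and all non-zero modules over the type III factor $\B(K^-)$ are isomorphic.
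\end{proof}

We now describe the structure that Theorem \ref{thm:main} induces on the equivariantization. For finite $G$, it is the usual one \cite[Sec.~2.2]{MSb}. Let $(\rho,W)$ and $(\sigma,W')$ be objects with $\rho,\sigma\in\Loc$. Put $\nu_g=W_gV_g^*:\act g\rho\to\rho$, and define $\nu'_g$ likewise. The \emph{tensor product} is $\rho\otimes\sigma$ with the strongly continuous representation $(\nu_g\otimes\nu'_g)V_g=\rho(\nu'_g)W_g$. Writing $\rho$ as an integral of $(\rho_g)$, the \emph{braiding} is
\begin{equation}\label{eq:eqbraid}
\rho\otimes\sigma\cong\int^\oplus\rho_g\otimes\sigma\xrightarrow{\ \int c\ }\int^\oplus\act g\sigma\otimes\rho_g\xrightarrow{\int\nu'_g\otimes1}\int^\oplus\sigma\otimes\rho_g\cong\sigma\otimes\rho.
\end{equation}

The balance should be $R^X(-1):X\to\int^\oplus T_gX_g$, followed by $W_g$ on the fibre over $g$. Since that fibre may be null, the second map needs a definition. For a $G$-finite vector $\xi$ with $W_g\xi=\sum_if_i(g)\xi_i$, put
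\[
\kappa\,\xi:=\sum_im_X(f_i)\,\xi_i.
\]
By \eqref{eq:monodromy}, we have $\kappa\,\pi_I(x)\eta=\pi_{I+1}(x)\eta$ for invariant $\eta$ and $G$-finite $x$. By Lemma \ref{lem:covariant}, $\kappa$ therefore extends to a unitary that fixes the invariant vectors, commutes with $W$, and intertwines $\pi_I$ with $\pi_{I+1}$ for all $I$. The \emph{balance} is $\Theta_{(X,W)}:=\kappa R^X(-1)$. It is an automorphism of $(X,W)$ by \eqref{eq:turn}. The next proof shows in particular that \eqref{eq:eqbraid} is independent of choices, and that the axioms of a braiding and of a balance hold.

\begin{theorem}\label{thm:orbifold}
The functor $\Res:(\Tw)^G\to\Rep(\A^G)$ is an equivalence of balanced $\mathrm W^*$-tensor categories.
\end{theorem}
\begin{proof}
Call $\rho\in\Loc$ \emph{invariant} if $\act g\rho=\rho$ for all $g$. Then $(\rho,V)$ is an equivariant object. By Lemma \ref{lem:covariant}, every non-zero equivariant object is unitarily isomorphic to one of these. All the constructions above respect unitary isomorphisms, so we work with invariant objects. By Corollary \ref{cor:discrete}, the structure of $\Rep(\A^G)$ is given by Section 3 for the net $\A^G$ and the trivial group. We repeatedly use that an element of $\B(L)$ is determined by its restriction to $H_0^G$.

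\emph{Tensor product and balance.} If $\rho$ is invariant and $J\supset I_0$, then $\rho_J$ commutes with $G$ and so preserves $\B(J)$. Thus $\Res\rho$ is localized in $I_0$, with endomorphisms $\rho_J|_{\B(J)}$. It follows that $\Res$ is a strict tensor functor. It preserves the balance, because $R^\rho$ restricts to $R^{\Res\rho}$ and $\kappa$ restricts to the identity.

\emph{Braiding.} Let $v$ be an equivariant localization of $\sigma$ in $K\Subset I_0^+$, and put $L=I_0\vee K$. Then $v\in\B(L)$, so $c_{\rho_g,\sigma}=v^*\rho_{g,L}(v)$. Let $u:\int^\oplus\rho_g\to\rho$ be the chosen integral. The outer isomorphisms in \eqref{eq:eqbraid} are $u^*$ and $\sigma(u)=v^*u\hat v$, where $\hat v$ is the amplification of $v$. Hence \eqref{eq:eqbraid} equals
\[
v^*u\hat v\cdot\hat v^*\Big(\int^\oplus\rho_{g,L}(v)\Big)u^*=v^*\rho_L(v).
\]
Its restriction to $H_0^G$ is $c_{\Res\rho,\Res\sigma}$.

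\emph{Full faithfulness.} Morphisms between invariant objects lie in $\B(I_0)$, so $\Res$ is faithful. A morphism $\Res\rho\to\Res\sigma$ is the restriction of some $t\in\B(I_0)$. Choose equivariant localizations $u_K,u'_K$ of $\rho,\sigma$ in each $K$, equal to $1$ for $K=I_0$. By Lemma \ref{lem:local} for $\A^G$, there is $t_K\in\B(K)$ that agrees with $u'_Ktu_K^*$ on $H_0^G$. For $K\subset L$, we have
\[
t_L=(u'_Lu_K'^*)\,t_K\,(u_Ku_L^*),
\]
since both sides lie in $\B(L)$ and agree on $H_0^G$. So $u_K'^*t_Ku_K$ is independent of $K$, and it equals $t$. As $t_K$ commutes with $\A(K^-)$, the operator $t$ intertwines $\rho_{K^-}$ and $\sigma_{K^-}$ for every $K$.

\emph{Essential surjectivity.} Let $\lambda$ be a representation of $\A^G$ localized in $I_0$. Choose localizations $y_K$ of $\lambda$ with $y_{I_0}=1$, and let $\omega(L,K)\in\B(L)$ restrict to $y_Ly_K^*$. This is a cocycle. Applying Lemma \ref{lem:cocycle} to the vacuum representation of $\A$, we get unitaries $z_K$ and an object $\rho$ with $\rho_{K^-}=\Ad z_K^*$. The $z_K$ commute with $V$ and restrict to the $y_K$. So $\rho$ is invariant, is localized in $I_0$, and restricts to $\lambda$ on $H_0^G$.

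It remains to check periodicity on all of $H_0$. Let $b\in\B(N)$, and choose $K\Subset N^-$. By Lemma \ref{lem:local}, the invariant operator $z_K\rho_N(b)z_K^*$ lies in $\B(K\vee N)$. Its restriction to $H_0^G$ is $y_K\lambda_N(b)y_K^*=y_K\lambda_{N-1}(b)y_K^*=b$. Therefore $\rho_N(b)=z_K^*bz_K=\rho_{N-1}(b)$.
\end{proof}

For finite groups and rational nets, compare the following with \cite{KLX,Mu}.

\begin{corollary}\label{cor:irreps}
Every irreducible representation $\lambda$ of $\A^G$ is contained in the restriction of an irreducible $g$-twisted representation of $\A$, for some $g\in G$. The conjugacy class of $g$ is determined by $\lambda$, and every conjugacy class arises in this way.
\end{corollary}
\begin{proof}
Write $\lambda\cong\Res(X,W)$. Disintegrate $X=\int^\oplus X_s$ into irreducible, hence homogeneous, objects of $\Tw$. Let $\xi=\int^\oplus\xi_s$ be an invariant unit vector. View representations of $\A^G$ as representations of a separable $\mathrm C^*$-algebra, as in Section 2.2. The vector state $\omega_\xi$ is pure, and it dominates $\int_E\omega_{\xi_s}$ for every measurable set $E$. Hence $\int_E\omega_{\xi_s}=(\int_E\|\xi_s\|^2)\,\omega_\xi$ for all $E$. By separability, $\omega_{\xi_s}=\|\xi_s\|^2\omega_\xi$ almost everywhere. For any such $s$ with $\xi_s\neq0$, the vector $\xi_s$ generates a copy of $\lambda$ in $X_s$.

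Next choose $K\Subset I^+$, and put $L=I\vee K$ and $L'=K\vee(I+1)$. Let $\psi$ be an isometric $D$-multiplet in $\A(I)$ and $\psi'$ an isometric $\overline D$-multiplet in $\A(K)$. Then $a=\sum_i\psi'_i\psi_i$ lies in both $\B(L)$ and $\B(L')$. In any object of $\Tw$, Equation \eqref{eq:m} gives
\[
\pi_L(a^*)\,\pi_{L'}(a)=\sum_{i,j}\pi_I(\psi_i^*)\,\pi_K(\psi_i'^*\psi'_j)\,\pi_{I+1}(\psi_j)=m(\operatorname{tr}D).
\]
If $\lambda$ is contained in a $g$-twisted representation, we conclude that
\begin{equation}\label{eq:char}
\lambda_L(a^*)\,\lambda_{L'}(a)=\operatorname{tr}D(g)\qquad\text{for every }D.
\end{equation}
This determines the class of $g$. Conversely, given $g$, Proposition \ref{prop:full} provides a non-zero $g$-twisted representation. Disintegrate its restriction to $\A^G$ into irreducibles. Almost every fibre satisfies the countably many equations \eqref{eq:char}.
\end{proof}

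\begin{remark}\label{rk:fails}
The atoms of the measure of an equivariant object form a countable set that is invariant under conjugation. A countable conjugacy class of a compact group is finite. By Corollary \ref{cor:irreps}, if $G$ has an infinite conjugacy class, some irreducible representation of $\A^G$ is not of the form $\Res(X,W)$ with $X\in\Rep^G(\A)$.
\end{remark}

\section{Fusion rules of the Virasoro net with $c=1$}

Let $\A$ be the net of the level one vacuum representation $\Pi$ of the loop group of $SU(2)$. We regard loops as $1$-periodic maps on $\R$, and we use the following standard facts.
\begin{enumerate}
\item[(V1)] For a smooth loop $\ell$, the map $\Ad\Pi(\ell)$ preserves $\A(I)$, and its restriction to $\A(I)$ only depends on $\ell|_I$ \cite{GF}. The constant loops give a faithful action of $G=SO(3)$, and $\A^G=\Vir_1$ \cite{Reh,Ca04}.
\item[(V2)] Let $T\subset G$ be the diagonal torus. Then $\A^T$ is the $U(1)$-current net, and the weight spaces of $T$ in $H_0$ are its sectors of charge $n\in\Z$. Here charges are normalized so that charge $r$ has lowest weight $r^2$. Local conjugation by $\gamma_p(t)=\operatorname{diag}(e^{2\pi ipt},e^{-2\pi ipt})$ shifts the charge by $p$, up to a sign that plays no role below \cite{BMT}. For $2r\notin\Z$, the sector of charge $r$ restricts to the irreducible representation $\V_r=\V_{-r}$ of $\Vir_1$ \cite{Ca03}.
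\end{enumerate}
The sectors in (V2) can all be realized on one Fock space, which makes $r\mapsto\V_r$ a measurable field.

Let $\gamma:\R\to SU(2)$ be smooth, with $\gamma(t+1)=\gamma(t)k$ for some $k\in SU(2)$. Define an object $M(\gamma)$ on $H_0$ by $M(\gamma)_I=\Ad\Pi(\ell_I)$, where $\ell_I$ is any loop equal to $\gamma$ on $I$. We can take $\ell_{I+1}=\ell_Ik$, so $M(\gamma)$ is twisted by the image of $k$ in $G$. Two paths with the same $k$ differ by left multiplication by a loop. Hence the isomorphism class of $M(\gamma)$ only depends on $k$, and we denote it by $M(k)$. These are the jump-loop sectors of \cite{BK}, where the group law below appears for automorphisms of a local algebra.

\begin{lemma}\label{lem:M}
We have $M(k)\otimes M(k')\cong M(kk')$ and $T_gM(k)\cong M(gkg^{-1})$. If $\operatorname{tr}k=2\cos2\pi r$ with $2r\notin\Z$, then $M(k)$ restricts to the representation $\bigoplus_{n\in\Z}\V_{r+n}$ of $\Vir_1$.
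\end{lemma}
\begin{proof}
Choose paths $\gamma,\gamma'$ for $k,k'$ that equal $1$ on $I_0^-$, so that $M(\gamma),M(\gamma')\in\Loc$. The product $\gamma\gamma'$ equals $1$ on $I_0^-$ and $kk'$ on $I_0^+$. It therefore agrees on $I_0^-\vee I_0^+$ with a path $\gamma''$ for $kk'$. Proposition \ref{prop:fusion} gives $M(\gamma)\otimes M(\gamma')=M(\gamma'')$.

If $\hat g\in SU(2)$ lifts $g$, then $T_gM(\gamma)=M(\gamma\hat g^{-1})$, which proves the second claim. In particular, the restriction of $M(k)$ to $\A^G$ only depends on the conjugacy class of $k$. For the last claim, we may thus take $\gamma=\gamma_r$ and apply (V2).
\end{proof}

\begin{theorem}\label{thm:vir}
For $p,q\in\R\setminus\frac12\Z$, we have $\V_p\boxtimes\V_q\cong\int^\oplus_{S(p,q)}\V_r\,dr$, where $dr$ is Lebesgue measure and $S(p,q)$ is the set of $r>0$ such that $\prod_{\pm,\pm}\sin\pi(r\pm p\pm q)<0$.
\end{theorem}
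\begin{proof}
We first find the equivariant object corresponding to $\V_p$. As $T$ commutes with $\gamma_p$, the pair $(M(\gamma_p),V|_T)$ is covariant. Let $Y_p$ be the space of square-integrable maps $\xi:G\to H_0$ with $\xi(gt)=V_t^*\xi(g)$ for $t\in T$, equipped with
\[
(\pi_I(x)\xi)(g)=M(\gamma_p)_I(g^{-1}x)\,\xi(g),\qquad(W_h\xi)(g)=\xi(h^{-1}g).
\]
This is an object of $(\Tw)^G$. Its invariant vectors are the constant maps into $H_0^T$, so $\Res Y_p\cong\V_p$ by (V2).

Identify $SU(2)$ with the unit quaternions, and $G/T$ with the sphere $S^2$ of imaginary ones. A Borel section of $G\to S^2$ and Lemma \ref{lem:M} give
\[
Y_p\cong\int_{S^2}^\oplus M(k_p(n))\,dn,\qquad k_p(n)=\cos2\pi p+n\sin2\pi p.
\]
The group $G$ acts on the diagonal algebra $L^\infty(S^2)$ by rotations.

Localize $Y_p$ and $Y_q$ equivariantly and their fibres measurably, and put $Z=Y_p\otimes Y_q$. By Theorem \ref{thm:orbifold}, $\Res Z\cong\V_p\boxtimes\V_q$. By (M3) and Lemma \ref{lem:M},
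\begin{equation}\label{eq:Z}
Z\cong\int^\oplus_{S^2\times S^2}M\big(k_p(n)k_q(n')\big)\,dn\,dn'.
\end{equation}
Also by (M3), the diagonal algebra of \eqref{eq:Z} is generated by tensor products of diagonal operators of $Y_p$ and $Y_q$. Hence $G$ acts on it by simultaneous rotation. Up to a null set, the $G$-space $S^2\times S^2$ is $G\times(-1,1)$, with Haar measure on $G$ and the uniform measure in the coordinate $x=\langle n,n'\rangle$.

In particular, $Z$ carries a copy of $L^\infty(G)$ on which $G$ acts by left translation. By Mackey's imprimitivity theorem, $H^Z\cong L^2(G)\otimes H'$, with $L^\infty(G)$ and $G$ acting on the first factor in the standard way. The net $\A^G$ commutes with both, so it acts on $H'$, and $H'\cong\Res Z$. Thus the disintegration of $Z|_{\A^G}$ over $L^\infty(G)$ has constant fibre $\Res Z$.

We can also read this fibre from \eqref{eq:Z}. Define $r(x)\in(0,\frac12)$ by
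\[
\cos2\pi r(x)=\tfrac12\operatorname{tr}\big(k_p(n)k_q(n')\big)=\cos2\pi p\,\cos2\pi q-x\sin2\pi p\,\sin2\pi q.
\]
Uniqueness of disintegration and Lemma \ref{lem:M} give
\[
\Res Z\cong\int_{(-1,1)}^\oplus\ \bigoplus_{j\in\Z}\V_{r(x)+j}\,dx.
\]
Since $\sin2\pi p\,\sin2\pi q\neq0$, the map $(x,j)\mapsto|r(x)+j|$ is a diffeomorphism from $(-1,1)\times\Z$ onto the set of $r>0$ for which $\cos2\pi r$ lies strictly between $\cos2\pi(p+q)$ and $\cos2\pi(p-q)$. This set is $S(p,q)$, because
\[
\big(\cos2\pi r-\cos2\pi(p+q)\big)\big(\cos2\pi r-\cos2\pi(p-q)\big)=4\prod_{\pm,\pm}\sin\pi(r\pm p\pm q).\qedhere
\]
\end{proof}

\begin{thebibliography}{MTW18}

\bibitem[BK26]{BK} M. Bischoff and P. Karmakar. Anomalies for compact simple Lie groups via $G$-kernels for loop group nets. arXiv:2610.23321.

\bibitem[BMT88]{BMT} D. Buchholz, G. Mack and I. Todorov. The current algebra on the circle as a germ of local field theories. \emph{Nuclear Phys. B Proc. Suppl.} 5B (1988).

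\bibitem[Car03]{Ca03} S. Carpi. The Virasoro algebra and sectors with infinite statistical dimension. \emph{Ann. Henri Poincar\'e} 4 (2003).

\bibitem[Car04]{Ca04} S. Carpi. On the representation theory of Virasoro nets. \emph{Comm. Math. Phys.} 244 (2004).

\bibitem[CDR01]{CDR} R. Conti, S. Doplicher and J. E. Roberts. Superselection theory for subsystems. \emph{Comm. Math. Phys.} 218 (2001).

\bibitem[DL84]{DL} S. Doplicher and R. Longo. Standard and split inclusions of von Neumann algebras. \emph{Invent. Math.} 75 (1984).

\bibitem[DR72]{DR} S. Doplicher and J. E. Roberts. Fields, statistics and non-abelian gauge groups. \emph{Comm. Math. Phys.} 28 (1972).

\bibitem[FJ96]{FJ} K. Fredenhagen and M. J\"or\ss. Conformal Haag--Kastler nets, pointlike localized fields and the existence of operator product expansions. \emph{Comm. Math. Phys.} 176 (1996).

\bibitem[FRS92]{FRS} K. Fredenhagen, K.-H. Rehren and B. Schroer. Superselection sectors with braid group statistics and exchange algebras II. \emph{Rev. Math. Phys.}, special issue (1992).

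\bibitem[GF93]{GF} F. Gabbiani and J. Fr\"ohlich. Operator algebras and conformal field theory. \emph{Comm. Math. Phys.} 155 (1993).

\bibitem[GS12]{GS} M. R. Gaberdiel and P. Suchanek. Limits of minimal models and continuous orbifolds. \emph{JHEP} 03 (2012). arXiv:1112.1708.

\bibitem[Gui21]{Gui} B. Gui. Categorical extensions of conformal nets. \emph{Comm. Math. Phys.} 383 (2021).

\bibitem[Hen19]{Hen} A. Henriques. Loop groups and diffeomorphism groups of the circle as colimits. \emph{Comm. Math. Phys.} 366 (2019).

\bibitem[KLM01]{KLM} Y. Kawahigashi, R. Longo and M. M\"uger. Multi-interval subfactors and modularity of representations in conformal field theory. \emph{Comm. Math. Phys.} 219 (2001).

\bibitem[KLX05]{KLX} V. G. Kac, R. Longo and F. Xu. Solitons in affine and permutation orbifolds. \emph{Comm. Math. Phys.} 253 (2005).

\bibitem[LR95]{LR} R. Longo and K.-H. Rehren. Nets of subfactors. \emph{Rev. Math. Phys.} 7 (1995).

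\bibitem[LX04]{LX} R. Longo and F. Xu. Topological sectors and a dichotomy in conformal field theory. \emph{Comm. Math. Phys.} 251 (2004).

\bibitem[MS25]{MSd} A. Mar\'in-Salvador. Continuous Tambara--Yamagami tensor categories. arXiv:2503.14596.

\bibitem[MS26a]{MSa} A. Mar\'in-Salvador. Twisted representations of conformal nets and crossed balanced tensor categories. arXiv:2606.03623.

\bibitem[MS26b]{MSb} A. Mar\'in-Salvador. Balanced tensor categories of representations of fixed-points conformal nets. arXiv:2606.06402.

\bibitem[MS26c]{MSc} A. Mar\'in-Salvador. The crossed braided tensor category of twisted and untwisted representations of the Heisenberg conformal net. arXiv:2608.02574.

\bibitem[MTW18]{MTW} V. Morinelli, Y. Tanimoto and M. Weiner. Conformal covariance and the split property. \emph{Comm. Math. Phys.} 357 (2018).

\bibitem[M\"ug05]{Mu} M. M\"uger. Conformal orbifold theories and braided crossed $G$-categories. \emph{Comm. Math. Phys.} 260 (2005).

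\bibitem[Reh94]{Reh} K.-H. Rehren. A new view of the Virasoro algebra. \emph{Lett. Math. Phys.} 30 (1994).

\bibitem[Rob76]{Rob} J. E. Roberts. Local cohomology and superselection structure. \emph{Comm. Math. Phys.} 51 (1976).

\bibitem[RT00]{RT} K.-H. Rehren and H. R. Tuneke. Fusion rules for the continuum sectors of the Virasoro algebra with $c=1$. \emph{Lett. Math. Phys.} 53 (2000).

\bibitem[RW01]{RW} I. Runkel and G. M. T. Watts. A non-rational CFT with $c=1$ as a limit of minimal models. \emph{JHEP} 09 (2001).

\bibitem[Tak02]{Tak} M. Takesaki. \emph{Theory of Operator Algebras I}. Springer, 2002.

\end{thebibliography}
\end{document}
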